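# Relations among relations of standard modules and the Kostant Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a standard module of a symmetrizable Kac–Moody algebra. We show that the syzygies of all orders of the PBW graded module $\operatorname{gr}L$ form a complex which is exact apart from the terms of the Weyl–Kac numerator. As a consequence, a family of relations of $L$ is complete if and only if one explicit three-term sequence is exact, and this sequence is built from the commutative symbols of the relations alone. For affine Lie algebras this gives a necessary and sufficient condition for E. Feigin's conjecture on annihilating fields, in every type and at every level. We also determine all minimal relations with one derivative in terms of the syzygies of Zhu's $C_2$-algebra.

**Contents**

Introduction
1. The Kostant Laplacian
2. Two differentials on syzygies
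3. Relations among relations of standard modules
4. Completeness of a family of relations
5. Annihilating fields and relations with one derivative
6. A series of examples at negative level

References

## Introduction

The subject of this paper is the step at which Lie-theoretic proofs of Rogers–Ramanujan type identities usually become difficult: showing that the relations one knows are all the relations.

Let $\mathfrak g$ be a simple Lie algebra with maximal root $\theta$, and let $L(k\Lambda_0)$ be the standard vacuum module of level $k\ge1$. Filter it by the length of PBW monomials. Then

$$\operatorname{gr}L(k\Lambda_0)=S/J,\qquad S=S(\mathfrak u),\qquad \mathfrak u=\mathfrak g\otimes t^{-1}\mathbb C[t^{-1}].$$

The ideal $J$ contains the ideal $I_k$ generated by the coefficients of

$$x(z)^{k+1},\qquad x(z)=\sum_{n\ge1}x(-n)z^{n-1},\qquad x\text{ conjugate to }x_\theta. \tag{1}$$

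These series are the symbols of the annihilating fields. Set $A=S/I_k$ and $T_i(A)=\operatorname{Tor}_i^S(\mathbb C,A)$. Thus $T_1(A)$ is the space of minimal relations, $T_2(A)$ is the space of minimal relations among relations, and so on.

The positive modes act on $S$ by derivations. For dual bases $\{x_a\},\{x^a\}$ of $\mathfrak g$, every $r\in I_k$ satisfies

$$\sum_{n\ge1}\sum_a x_a(-n)\,\bigl(x^a(n)\cdot r\bigr)=0. \tag{2}$$

So each relation gives a relation among relations, and this rule extends to a differential $\delta:T_i(A)\to T_{i+1}(A)$. Call a $\mathfrak g$-constituent of highest weight $\mu$ and degree $n$ *resonant* if $(\mu,\mu+2\rho)=2(k+h^\vee)n$. For vacuum modules our main result says that $I_k=J$ if and only if

$$T_1(A)\xrightarrow{\ \delta\ }T_2(A)\xrightarrow{\ \delta\ }T_3(A) \tag{3}$$

is exact on nonresonant constituents. If it is not, its lowest nonresonant cohomology is isomorphic to the lowest component of $J/I_k$. Forming (3) requires neither the character of the module nor any multiplication in the enveloping algebra. The result holds for all standard modules of all symmetrizable Kac–Moody algebras (Theorem 4.1).

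Some background may explain the question. Meurman and Primc [MP] obtained bases of the standard $A_1^{(1)}$-modules by reducing PBW spanning sets with annihilating fields. They proved linear independence by a long analysis of relations among relations, and expressed the hope that representation theory could take over more of that analysis. E. Feigin [F] conjectured that $I_k=J$ for every $\mathfrak g$, a property now called classical freeness. It has been proved, for instance, for $\mathfrak{sp}_{2n}$ at all levels [LS] and for $\mathfrak{sl}_n$ at level one [Ka]. It fails for $E_8$ at level one [SZ]. A statement valid in all types must therefore account for the failures as well.

The proof rests on one observation about Kostant's identity $dd^*+d^*d=\text{Casimir}$. The operator $d$ preserves the PBW filtration, while $d^*$ raises it by at most one. Hence the identity survives on the Koszul homology of $\operatorname{gr}L$. Sections 1–3 carry this out. They show in particular that every minimal relation of $\operatorname{gr}L$, apart from the singular vectors, arises from a relation among relations which is exactly one factor longer. Section 4 contains the criterion.

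In Section 5 we count derivatives. The minimal relations with one derivative turn out to be the nonresonant syzygies of the $C_2$-algebra. This gives a finite-dimensional obstruction to classical freeness at arbitrary level, and it strengthens, for these vacuum modules, the theorem of Song and Zeng [SZ]. In Section 6 we compute the obstruction for an infinite series of vertex algebras of type $D$.

We have not been able to verify (3) for the orthogonal Lie algebras at all positive levels. Feigin's conjecture in that case is not settled here, and we obtain no new partition identities.

## 1. The Kostant Laplacian

### 1.1. Notation

Let $\tilde{\mathfrak g}$ be a symmetrizable Kac–Moody algebra over $\mathbb C$. We use the notation $e_i,f_i,h_i,\alpha_i,\rho,W$ and $(\cdot,\cdot)$ of [K]. Fix a possibly empty subset $Y$ of finite type of the index set, and let

$$\tilde{\mathfrak g}=\mathfrak u\oplus\mathfrak l\oplus\mathfrak u^+$$

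be the corresponding decomposition, with $f_i\in\mathfrak u$ for $i\notin Y$. Give $f_i$ *degree* 1 for $i\notin Y$ and degree 0 for $i\in Y$. Choose dual bases $\{u_\alpha\}$ of $\mathfrak u$ and $\{u^\alpha\}$ of $\mathfrak u^+$ consisting of root vectors, and dual bases $\{y_a\},\{y^a\}$ of $\mathfrak l$.

Write $V(\mu)$ for the finite-dimensional irreducible $\mathfrak l$-module with highest weight $\mu$. Fix a weight $\Lambda$ with $\Lambda(h_i)\in\mathbb N$ for $i\in Y$. Let $N(\Lambda)\cong U(\mathfrak u)\otimes V(\Lambda)$ be the generalized Verma module, with $V(\Lambda)$ in degree 0, and let $M$ be a nonzero quotient of it.

The complexes below are direct sums of modules $V(\mu)$ with finite multiplicities. Let $E$ be the operator which acts on $V(\mu)$ by the scalar

$$\tfrac12\bigl(|\Lambda+\rho|^2-|\mu+\rho|^2\bigr).$$

We call $V(\mu)$ *resonant* if this scalar is zero. For such a direct sum $X$ we write $X=X^{\rm res}\oplus X^{\rm nr}$ for the resonant and nonresonant parts. Every $\mathfrak l$-map respects this decomposition.

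The Casimir operator of $\tilde{\mathfrak g}$ is $\Omega_{\mathfrak l}+2\sum u_\alpha u^\alpha$. Here $\Omega_{\mathfrak l}=\sum y_ay^a+z$, with $z$ in the center of $\mathfrak l$, and $\Omega_{\mathfrak l}$ acts on $V(\mu)$ by $(\mu,\mu+2\rho)$. Hence

$$\sum_\alpha u_\alpha u^\alpha=E\quad\text{on }M. \tag{1.1}$$

### 1.2. The identity

For $a\in\tilde{\mathfrak g}$ and $u\in\mathfrak u$, let $\tau(a)u$ be the component of $[a,u]$ in $\mathfrak u$. Extend $\tau(a)$ to a derivation of $\bigwedge\mathfrak u$ and of $S=S(\mathfrak u)$. Let $\varepsilon_\alpha$ be exterior multiplication by $u_\alpha$, and let $\iota^\alpha$ be contraction with $u^\alpha$. On $\bigwedge\mathfrak u$ we have

$$\tau(a)=\sum_{\alpha,\beta}(u^\beta,[a,u_\alpha])\,\varepsilon_\beta\iota^\alpha. \tag{1.2}$$

Set $b=\frac12\sum\tau(u_\alpha)\iota^\alpha$ and $b^*=\frac12\sum\varepsilon_\alpha\tau(u^\alpha)$. On $\bigwedge\mathfrak u\otimes M$ define

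$$d=b\otimes1+\sum_\alpha\iota^\alpha\otimes u_\alpha,\qquad d^*=b^*\otimes1+\sum_\alpha\varepsilon_\alpha\otimes u^\alpha. \tag{1.3}$$

On a given vector all sums are finite. The operator $d$ is the homology differential of $\mathfrak u$. The operator $d^*$ is the cohomology differential of $\mathfrak u^+$, once $\mathfrak u$ is identified with the graded dual of $\mathfrak u^+$. Both are $\mathfrak l$-maps with square zero. Writing $\{\cdot,\cdot\}$ for the anticommutator, Cartan's formulas read

$$\{b,\varepsilon_\alpha\}=\tau(u_\alpha),\qquad\{b^*,\iota^\alpha\}=\tau(u^\alpha). \tag{1.4}$$

**Proposition 1.1.** *We have $\{d,d^*\}=E$ on $\bigwedge\mathfrak u\otimes M$.*

*Proof.* By (1.3) and (1.4),

$$\begin{aligned}\{d,d^*\}={}&\{b,b^*\}\otimes1+\sum\tau(u_\gamma)\otimes u^\gamma+\sum\tau(u^\gamma)\otimes u_\gamma\\&+1\otimes\sum u_\alpha u^\alpha+\sum\varepsilon_\beta\iota^\alpha\otimes[u^\beta,u_\alpha].\end{aligned}$$

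Expand $[u^\beta,u_\alpha]$ in the basis $\{u_\gamma,y_a,u^\gamma\}$. Since $([u^\beta,u_\alpha],a)=-(u^\beta,[a,u_\alpha])$, formula (1.2) turns the last sum into

$$-\sum\tau(u^\gamma)\otimes u_\gamma-\sum\tau(y^a)\otimes y_a-\sum\tau(u_\gamma)\otimes u^\gamma.$$

On the tensor product, $\Omega_{\mathfrak l}$ acts as $\Omega_{\mathfrak l}\otimes1+1\otimes\Omega_{\mathfrak l}+2\sum\tau(y^a)\otimes y_a$. Together with (1.1) this gives

$$\{d,d^*\}=E+P\otimes1,\qquad P=\{b,b^*\}+\tfrac12\Omega_{\mathfrak l}.$$

The operator $P$ does not depend on $M$, so to show that it vanishes we may take $M=N(\Lambda)$. Both $\{d,d^*\}$ and $E$ commute with $d$, and hence so does $P\otimes1$. Apply this to $\omega\otimes v$ with $0\ne v\in V(\Lambda)$. The vectors $v$ and $u_\alpha v$ are linearly independent, so $P$ commutes with every $\iota^\alpha$. Also $P$ preserves exterior degree and $P(1)=0$. Induction on exterior degree gives $P=0$. ∎

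*Remark.* Proposition 1.1 is due to Kostant [Ko] in finite type. For the affine and general cases see [G] and [Ku, §3.4]. We included a proof because we need the identity for arbitrary $M$, with the explicit form (1.3) of $d^*$.

## 2. Two differentials on syzygies

### 2.1. The differential $\delta$

Let $M_m$ be the span of the vectors $u_1\cdots u_jv$ with $j\le m$, $u_1,\dots,u_j\in\mathfrak u$ and $v\in V(\Lambda)$. It is stable under $\mathfrak l+\mathfrak u^+$. The associated graded module of $N(\Lambda)$ is

$$F=S\otimes V(\Lambda).$$

We call the grading of $F$ by symmetric powers *length*.

An element $a\in\mathfrak u^+$ acts on $F$ by $\tau(a)\otimes1$. Indeed, when $a$ is moved through $u_1\cdots u_mv$, the components of $[a,u_j]$ in $\mathfrak l+\mathfrak u^+$ produce only shorter terms.

Call an $S$-submodule $I\subset\mathfrak uF$ *stable* if it is graded by length and invariant under $\mathfrak l+\mathfrak u^+$. For example, $\operatorname{gr}M=F/J$ with $J$ stable.

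Let $B$ be one of $I$, $F$, $F/I$, with $I$ stable. On $\bigwedge\mathfrak u\otimes B$ define

$$\partial=\sum_\alpha\iota^\alpha\otimes u_\alpha,\qquad\delta=b^*\otimes1+\sum_\alpha\varepsilon_\alpha\otimes\tau(u^\alpha). \tag{2.1}$$

Then $\partial$ is the Koszul differential, and we put

$$T_i(B)=H_i\bigl(\textstyle\bigwedge\mathfrak u\otimes B,\partial\bigr)=\operatorname{Tor}^S_i(\mathbb C,B).$$

An element of $\bigwedge^i\mathfrak u\otimes B$ whose second factor has length $r$ is said to lie in *row* $r$ and to have *length* $i+r$.

**Lemma 2.1.** *The operator $\delta$ induces $\mathfrak l$-maps $T_i(B)\to T_{i+1}(B)$ with $\delta^2=0$. They preserve rows and raise length by one.*

*Proof.* Filter $\bigwedge\mathfrak u\otimes M$ by the subspaces

$$\mathcal F_m=\bigoplus_i\textstyle\bigwedge^i\mathfrak u\otimes M_{m-i}.$$

By (1.3), $d\mathcal F_m\subset\mathcal F_m$ with symbol $\partial$, because $b$ lowers the filtration. Also $d^*\mathcal F_m\subset\mathcal F_{m+1}$ with symbol $\delta$.

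Take $M=N(\Lambda)$. From $(d^*)^2=0$ we get $\delta^2=0$. By Proposition 1.1, $\{d,d^*\}$ preserves $\mathcal F_m$, so its symbol in $\mathcal F_{m+1}/\mathcal F_m$ vanishes. Thus $\{\partial,\delta\}=0$. Both identities pass from $F$ to $I$ and to $F/I$. ∎

Let $A=F/I$. Since $F$ is free and $I\subset\mathfrak uF$, the connecting maps identify $T_{i+1}(A)$ with $T_i(I)$, and they anticommute with $\delta$. In particular $T_1(A)=I/\mathfrak uI$. For $r\in I$, the class $\delta[r]\in T_2(A)$ is, up to sign, the class of the relation among relations

$$\sum_\alpha u_\alpha\cdot\bigl(\tau(u^\alpha)r\bigr)=0. \tag{2.2}$$

### 2.2. The differential $\bar d$

When $B=\operatorname{gr}M$ there is a second differential. Let $c$ be a $\partial$-cycle of length $m$, and lift it to $\tilde c\in\mathcal F_m$. Then $d\tilde c\in\mathcal F_{m-1}$. Let $\bar d[c]$ be the class of the symbol of $d\tilde c$ in length $m-1$.

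This is the differential on the first page of the spectral sequence of the filtered complex $(\bigwedge\mathfrak u\otimes M,d)$. So it is a well-defined $\mathfrak l$-map $T_i\to T_{i-1}$ with square zero, and it preserves rows.

**Theorem 2.2.** *On $T_*(\operatorname{gr}M)$ we have*

$$\bar d\,\delta+\delta\,\bar d=E.$$

*Consequently $T_*(\operatorname{gr}M)^{\rm nr}$ is exact with respect to both $\delta$ and $\bar d$.*

*Proof.* Let $c$ and $\tilde c$ be as above. The element $d^*\tilde c\in\mathcal F_{m+1}$ lifts $\delta c$. Hence $\bar d\delta[c]$ is represented by the symbol of $dd^*\tilde c$ in length $m$.

The element $d\tilde c\in\mathcal F_{m-1}$ lifts a representative of $\bar d[c]$. Hence $\delta\bar d[c]$ is represented by the symbol of $d^*d\tilde c$ in length $m$.

By Proposition 1.1 the two symbols add up to $Ec$. On the nonresonant part $E$ is invertible and commutes with both differentials, so both are exact there. ∎

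*Remark.* For $V(\Lambda)$ one-dimensional, $\partial+\delta$ is the differential of the Weil algebra of $\mathfrak u^+$, up to sign conventions. The map $\bar d$ depends on the module $M$, whereas $\delta$ is defined for every stable $I$. Section 4 depends on this difference.

## 3. Relations among relations of standard modules

*In Sections 3 and 4, $\Lambda$ is dominant integral and $L=L(\Lambda)$.*

Let $W^Y$ be the set of $w\in W$ with $w^{-1}\alpha_i>0$ for all $i\in Y$. Write $w\cdot\Lambda=w(\Lambda+\rho)-\rho$, and set

$$\mathcal H_i=\bigoplus_{w\in W^Y,\ \ell(w)=i}V(w\cdot\Lambda).$$

We use the theorem of Garland and Lepowsky in the following form ([GL, §8]; see also [Ku, §3.2]).

**Proposition 3.1.** *The resonant part of $\bigwedge^i\mathfrak u\otimes L$ is isomorphic to $\mathcal H_i$. A highest weight vector of its summand $V(w\cdot\Lambda)$ is the tensor product of an element of $\bigwedge^i\mathfrak u$ with an extremal vector $v_{w\Lambda}$.*

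Let $r(w)$ be the least $r$ such that $v_{w\Lambda}\in L_r$.

**Theorem 3.2.** *Write $T_i=T_i(\operatorname{gr}L)$.*

(i) *The $i$-th homology of each of the complexes $(T_*,\delta)$ and $(T_*,\bar d)$ is $\mathcal H_i$. The summand $V(w\cdot\Lambda)$ lies in row $r(w)$.*

(ii) *We have*
$$T_i=\mathcal H_i\oplus\delta T_{i-1}\oplus\bar dT_{i+1},$$
*and $\delta$ maps $\bar dT_{i+1}$ isomorphically onto $\delta T_i$.*

*Proof.* The weights $w\cdot\Lambda$ are pairwise distinct. So every $\mathfrak l$-map between resonant parts in different exterior degrees is zero. This applies to $\partial$, which gives $T_i^{\rm res}\cong\mathcal H_i$. It also applies to $\delta$ and $\bar d$. The row of $V(w\cdot\Lambda)$ is read off from its highest weight vector. Now (i) follows from Theorem 2.2.

On the nonresonant part, $E^{-1}\delta\bar d$ and $E^{-1}\bar d\delta$ are complementary projections. Their images are $\delta T_{i-1}$ and $\bar dT_{i+1}$. The map $E^{-1}\bar d$ is inverse to $\delta:\bar dT_{i+1}\to\delta T_i$. This proves (ii). ∎

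**Corollary 3.3.** *We have $T_1=\mathcal H_1\oplus\bar dT_2$. Thus every nonresonant minimal relation of length $m$ is the image under $\bar d$ of a relation among relations of length $m+1$.*

*Proof.* We have $T_0=V(\Lambda)=\mathcal H_0$, so $\delta T_0=0$. ∎

**Corollary 3.4.** *Let $T_{i,r}$ be the part of $T_i$ in row $r$. For every $r\ge0$,*

$$\sum_i(-1)^i\operatorname{ch}T_{i,r}=\sum_{w\in W^Y,\ r(w)=r}(-1)^{\ell(w)}\operatorname{ch}V(w\cdot\Lambda).$$

*Proof.* Take the Euler characteristic of row $r$ in Theorem 3.2(i). ∎

*Remark.* Summing Corollary 3.4 over all $r$ gives the Weyl–Kac formula. So that formula holds separately in each row of the Betti table of $\operatorname{gr}L$.

## 4. Completeness of a family of relations

Write $\operatorname{gr}L=F/J$, and let $v_\Lambda$ be a highest weight vector of $V(\Lambda)$. By a *family of relations* we mean a stable submodule $I\subset J$ which contains the vectors

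$$f_i^{\Lambda(h_i)+1}\otimes v_\Lambda,\qquad i\notin Y. \tag{4.1}$$

We call the family *complete* if $I=J$. For $A=F/I$ define

$$\operatorname{Ob}(A)=\frac{\ker\bigl(\delta:T_2(A)^{\rm nr}\to T_3(A)^{\rm nr}\bigr)}{\delta\,T_1(A)^{\rm nr}}.$$

This space depends only on $I$, the multiplication in $S$, and the action of $\mathfrak l+\mathfrak u^+$. We write $X[n]$ for the component of degree $n$ of a graded space $X$.

**Theorem 4.1.** *Let $I$ be a family of relations and $A=F/I$.*

(i) *Suppose that $I$ and $J$ agree in all degrees less than $n$. Then (2.2) induces an isomorphism of $\mathfrak l$-modules*
$$(J/I)[n]\ \cong\ \operatorname{Ob}(A)[n],$$
*which raises length by one.*

(ii) *The family $I$ is complete if and only if $\operatorname{Ob}(A)=0$.*

*Proof.* (i) Put $K=(J/I)[n]$. We may assume that $n>0$. Elements of $\mathfrak u$ have positive degree, so for $i\ge1$ the map

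$$\bigl(\textstyle\bigwedge^i\mathfrak u\otimes A\bigr)[n]\longrightarrow\bigl(\bigwedge^i\mathfrak u\otimes\operatorname{gr}L\bigr)[n]$$

is bijective. For $i=0$ it is onto, with kernel $K$. Since $T_0(A)[n]=0$, the long exact sequence of $\partial$-homology gives

$$T_i(A)[n]\cong T_i(\operatorname{gr}L)[n]\quad(i\ge2), \tag{4.2}$$

$$0\to T_1(A)[n]\to T_1(\operatorname{gr}L)[n]\to K\to0. \tag{4.3}$$

We claim that $K$ is nonresonant. By (4.3) and Theorem 3.2, a resonant constituent of $K$ has highest weight $\Lambda-(\Lambda(h_i)+1)\alpha_i$ for some $i\notin Y$. The corresponding weight space of $F$ is spanned by the vector (4.1), and this vector lies in $I$. So $K$ has no such constituent.

The map $T_*(A)\to T_*(\operatorname{gr}L)$ commutes with $\delta$. Hence (4.2) and (4.3) form an exact sequence of $\delta$-complexes

$$0\to T_*(A)^{\rm nr}[n]\to T_*(\operatorname{gr}L)^{\rm nr}[n]\to K\to0,$$

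with $K$ placed in position 1. The middle complex is exact by Theorem 2.2. Therefore the connecting map is an isomorphism from $K$ onto the second cohomology of the first complex, which is $\operatorname{Ob}(A)[n]$. It sends the class of $r\in J[n]$ to the class of $\delta[r]$, and this is (2.2) up to sign.

(ii) If $I=J$, then $\operatorname{Ob}(A)=0$ by Theorem 2.2. If $\operatorname{Ob}(A)=0$, then (i) and induction on $n$ give $I=J$. ∎

Fix an ordered basis of $\mathfrak u$ and a basis of $V(\Lambda)$. A monomial in $F$ is then a colored partition $\pi$ together with a basis vector $v$. It determines a PBW vector $u(\pi)v\in L$.

**Corollary 4.2.** *Let $\mathcal C$ be a set of monomials which projects to a basis of $A$, for example the complement of the leading terms of $I$ for a monomial order. Then the vectors $u(\pi)v$, $(\pi,v)\in\mathcal C$, span $L$. They are linearly independent if and only if $\operatorname{Ob}(A)=0$.*

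*Proof.* Their symbols span $\operatorname{gr}L$, so the vectors span $L$. Comparing dimensions in each degree, they are independent exactly when $A=\operatorname{gr}L$. ∎

*Remark.* The usual tests for the PBW property, such as Buchberger's criterion or the conditions of [BG], evaluate each syzygy in the noncommutative algebra, with all its lower order terms. The homological characterization of classical freeness in [EH] is formulated in terms of the graded vertex algebra itself. Theorem 4.1 uses only the presented module $A$.

## 5. Annihilating fields and relations with one derivative

### 5.1. Arbitrary level

From now on $\tilde{\mathfrak g}$ is the untwisted affine algebra of $\mathfrak g$, with $(\theta,\theta)=2$. We take $\mathfrak u=\mathfrak g\otimes t^{-1}\mathbb C[t^{-1}]$ and $\Lambda=k\Lambda_0$ with $k\in\mathbb C$, so that $F=S$. We describe an $\mathfrak l$-type by its degree $n$ and its highest $\mathfrak g$-weight $\mu$, and we write $V_\mu$ for the $\mathfrak g$-module. With $\rho$ now the Weyl vector of $\mathfrak g$, the operator $E$ acts on this type by

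$$(k+h^\vee)n-\tfrac12(\mu,\mu+2\rho). \tag{5.1}$$

A nonzero quotient $M$ of $N(k\Lambda_0)$ is a vertex algebra. Write $\operatorname{gr}M=S/J$. The ideal $J$ is invariant under the derivation $D$ given by $Dx(-n)=n\,x(-n-1)$.

Define *depth* as degree minus length, and indicate it by a superscript. Depth counts derivatives. Identifying $\mathfrak g(-1)$ with $\mathfrak g$, the depth zero part of $\operatorname{gr}M$ is Zhu's $C_2$-algebra

$$R=S(\mathfrak g)/J^{(0)}.$$

The vertex algebra $M$ is *classically free* if $J$ is generated by the subspaces $D^jJ^{(0)}$, $j\ge0$.

**Theorem 5.1.** *Let $k\in\mathbb C$, and let $M$ be a nonzero quotient of $N(k\Lambda_0)$.*

(i) *All minimal generators of the ideal $J^{(0)}\subset S(\mathfrak g)$ are resonant.*

(ii) *The map $\delta$ is a degree-preserving isomorphism of $\mathfrak g$-modules*
$$\bigl((J/\mathfrak uJ)^{(1)}\bigr)^{\rm nr}\ \cong\ \operatorname{Tor}_2^{S(\mathfrak g)}(\mathbb C,R)^{\rm nr}.$$

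(iii) *If $M$ is classically free, then $\operatorname{Tor}_2^{S(\mathfrak g)}(\mathbb C,R)^{\rm nr}$ is spanned by the classes of the linear syzygies*
$$\sum_a x_a\,(x^a\cdot r)=0, \tag{5.2}$$
*where $r$ runs through minimal generators of $J^{(0)}$.*

*Proof.* Write $T_i=T_i(\operatorname{gr}M)$. The depth zero part of $\bigwedge\mathfrak u\otimes\operatorname{gr}M$ is the Koszul complex $\bigwedge\mathfrak g\otimes R$. Hence $T_i^{(0)}=\operatorname{Tor}_i^{S(\mathfrak g)}(\mathbb C,R)$.

The map $\delta$ preserves degree and raises length by one, so it lowers depth by one. Depth is never negative, and $T_0=\mathbb C$ has depth zero. By Theorem 2.2 the sequences

$$0\to T_1^{(0)}\to0,\qquad0\to T_1^{(1)}\xrightarrow{\ \delta\ }T_2^{(0)}\to0$$

are therefore exact on nonresonant parts. This proves (i) and (ii).

If $M$ is classically free, then $T_1^{(1)}$ is spanned by the classes of $Dr$, with $r$ a minimal generator of $J^{(0)}$. We have $\tau(x(1))Dr=x\cdot r$, and $\tau(x(n))Dr=0$ for $n\ge2$. So (2.2) for $Dr$ is (5.2), and (iii) follows from (ii). ∎

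### 5.2. Positive integral level

Let $k\ge1$ be an integer and $M=L(k\Lambda_0)$. The maximal submodule of $N(k\Lambda_0)$ is generated by the singular vector $x_\theta(-1)^{k+1}\mathbf 1$ [MP, Corollary 5.4]. So the lowest component of $J$ is

$$V_{(k+1)\theta}\subset S^{k+1}(\mathfrak g).$$

The ideal $I_k$ defined by (1) is generated by the subspaces $D^jV_{(k+1)\theta}$, and hence $I_k\subset J$.

For $a,x\in\mathfrak g$ and $n\ge0$ we have $\tau(a(n))x(z)=z^n[a,x](z)$. It follows that $I_k$ is stable, so it is a family of relations. Theorem 4.1 gives the result stated in the Introduction.

**Theorem 5.2.** *For every simple $\mathfrak g$ and every integer $k\ge1$, we have $I_k=J$ if and only if $\operatorname{Ob}(S/I_k)=0$. Otherwise the lowest nonzero components of $J/I_k$ and $\operatorname{Ob}(S/I_k)$ have the same degree and are isomorphic $\mathfrak g$-modules.*

Let

$$\mathcal E=\bigl(J/(I_k+\mathfrak uJ)\bigr)^{(1)}.$$

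This is the space of minimal relations with one derivative which do not come from annihilating fields. It can be determined in all degrees at once.

**Theorem 5.3.** *Let $\mathfrak g\ne\mathfrak{sl}_2$. Then $R=S(\mathfrak g)/(V_{(k+1)\theta})$, and as graded $\mathfrak g$-modules*

$$\operatorname{Tor}_2^{S(\mathfrak g)}(\mathbb C,R)\ \cong\ \mathcal E\ \oplus\ V_{(k+1)\theta}\ \oplus\bigoplus_{(\alpha_i,\theta)\ne0}V_{(k+2)\theta-\alpha_i}.$$

*Here $\alpha_i$ runs through the simple roots of $\mathfrak g$, and all summands other than $\mathcal E$ have degree $k+2$.*

*Proof.* We have $\mathcal H_1=V_{(k+1)\theta}$, in depth zero. So Theorem 5.1(i) gives the well-known presentation of $R$. It also follows that $T_1^{(1)}$ is nonresonant.

The image of $I_k$ in $T_1^{(1)}$ is the image of $DV_{(k+1)\theta}$, which has degree $k+2$. This image is nonzero, because $(\mathfrak uJ)[k+2]=\mathfrak g(-1)V_{(k+1)\theta}$ has depth zero. Hence $T_1^{(1)}\cong V_{(k+1)\theta}\oplus\mathcal E$. By Theorem 5.1(ii) this is the nonresonant part of $\operatorname{Tor}_2^{S(\mathfrak g)}(\mathbb C,R)$.

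The resonant part is the depth zero part of $\mathcal H_2$. The elements of length two in $W^Y$ are the $s_0s_i$ with $(\alpha_i,\theta)\ne0$. For these $i$ we have $\alpha_i(h_\theta)=1$, and so

$$s_0s_i\cdot k\Lambda_0=k\Lambda_0-\alpha_i-(k+2)\alpha_0.$$

This type has degree $k+2$ and highest weight $(k+2)\theta-\alpha_i$. The value of this weight on $h_\theta$ is $2k+3$, and each factor from $\mathfrak u$ contributes at most 2. So its length is $k+2$ and its depth is zero. ∎

**Corollary 5.4.** *Let $\mathfrak g\ne\mathfrak{sl}_2$, and suppose that the annihilating fields give all relations with one derivative. Then the ideal $(V_{(k+1)\theta})\subset S(\mathfrak g)$ has only linear minimal first syzygies, and $R$ is the associated graded algebra of Zhu's algebra of $L(k\Lambda_0)$.*

*Proof.* The first assertion is Theorem 5.3 with $\mathcal E=0$.

By [FZ], Zhu's algebra is $U(\mathfrak g)/U(\mathfrak g)V$, where $V\cong V_{(k+1)\theta}$ is the adjoint submodule generated by $x_\theta^{k+1}$. Multiplication $\mathfrak g\otimes V\to U(\mathfrak g)$ sends the linear syzygies into $U_{k+1}(\mathfrak g)$. Of the types listed in Theorem 5.3, only $V_{(k+1)\theta}$ occurs in $U_{k+1}(\mathfrak g)$, and its only copy is $V$. So the linear syzygies are sent into $V$.

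These syzygies generate all syzygies. Hence an element of $U_j(\mathfrak g)V$ whose symbol of degree $j+k+1$ vanishes lies in $U_{j-1}(\mathfrak g)V$. Therefore $\operatorname{gr}(U(\mathfrak g)V)=S(\mathfrak g)V$. ∎

*Remark.* Song and Zeng [SZ] derive the second conclusion of Corollary 5.4, for general graded vertex algebras, from full classical freeness. For $E_8$ at level one, Zhu's algebra is $\mathbb C$ while $R\ne\mathbb C$. So in that case $\mathcal E\ne0$.

Both families of relations among relations in [MP, Section 8] have a place in Theorem 3.2. The family of their Proposition 8.3 comes from the Sugawara formula and begins with the syzygy (5.2). The family of their Proposition 8.1 begins in weight $(k+2)\alpha$ and degree $k+3$, which is the type of $\mathcal H_2$ for $\mathfrak{sl}_2$. Sugawara relations among annihilating fields in higher rank were studied by Primc [P].

## 6. A series of examples at negative level

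Let $\mathfrak g=\mathfrak{so}(U)$ with $\dim U=2n$ and $n\ge3$. Let $k=2-n$, so that $k+h^\vee=n$. The copy of $V_{2\epsilon_1}$ in degree 2 of $N(k\Lambda_0)$ is annihilated by $\mathfrak u^+$ (see [Pe], [AM]). Let $M_n$ be the quotient of $N(k\Lambda_0)$ by the submodule it generates.

Identify $S(\mathfrak g)$ with the polynomial functions of $x\in\mathfrak g$. Then $J^{(0)}$ is generated by the space $Q\cong V_{2\epsilon_1}$ of entries of the matrix

$$r(x)=x^2-\tfrac1{2n}\operatorname{tr}(x^2).$$

**Proposition 6.1.** *The algebra $\operatorname{gr}M_n$ has a minimal relation of type $V_{2\epsilon_1}$, length $n$ and depth one. In particular $M_n$ is not classically free.*

*Proof.* Label the irreducible $O(U)$-modules by Young diagrams $[\lambda]$ in the usual way, and call the number of rows of $\lambda$ the *height*. We use two standard facts. Tensoring with $U$ changes the height by at most one. If $[\lambda]$ occurs in the Schur module $S_\nu U$, then $\lambda\subset\nu$ and $|\lambda|\equiv|\nu|\pmod 2$; the constituent $[\nu]$ occurs at most once.

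The matrix $x^\sharp=\operatorname{Pf}(x)\,x^{-1}$ is polynomial of degree $n-1$ and commutes with $r(x)$. The entries of the equation $[x^\sharp,r]=0$ therefore span a nonzero space $\Sigma\subset S^{n-1}(\mathfrak g)\otimes Q$ of syzygies of degree $n+1$. As an $O(U)$-module, $\Sigma\cong[2]\otimes\det$, which has height $2n-1$.

We show that $\Sigma$ consists of minimal syzygies. It suffices to prove that no syzygy of degree $n$ has height at least $2n-3$.

The $GL(U)$-constituents of $S^{n-2}(\bigwedge^2U)$ have columns of even length. One of them is $\bigwedge^{2n-4}U$, spanned by Pfaffians, and the others have at most $2n-6$ rows. By Pieri's rule, $S^{n-2}(\mathfrak g)\otimes Q$ has exactly one constituent of height at least $2n-3$. It is

$$[2,1^{2n-4}]=[2,1,1]\otimes\det.$$

We must check that multiplication into $S^n(\mathfrak g)$ does not kill it.

Let $\varphi(x)$ be the 4-form Hodge dual to $x^{\wedge(n-2)}$, and consider the tensor

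$$\Phi(v;a,b,c)=\varphi(x)\bigl(r(x)v,a,b,c\bigr).$$

It lies in $U\otimes\bigwedge^3U=[1^4]\oplus[2,1,1]\oplus[1^2]$. It is traceless because $r(x)$ is symmetric, so its $[1^2]$ component vanishes.

Take $x$ diagonal in a hyperbolic basis $e_i,\bar e_i$, with nonzero eigenvalues $\pm x_i$. Then

$$\Phi(e_1;e_2,\bar e_1,\bar e_2)+\Phi(e_2;e_1,\bar e_1,\bar e_2)$$

is a nonzero multiple of $(x_1^2-x_2^2)x_3\cdots x_n$. So $\Phi$ is not alternating, and its $[2,1,1]$ component is nonzero. The entries of this component span a copy of $[2,1,1]\otimes\det$ in $S^{n-2}(\mathfrak g)\,Q$. Hence that constituent is not a syzygy, and $\Sigma$ is minimal.

By (5.1), $E$ acts on $\Sigma$ by $n(n+1)-2n\ne0$. Theorem 5.1(ii) now gives a minimal relation of type $V_{2\epsilon_1}$, degree $n+1$ and depth one. Its length is $n\ge3$, whereas all derivatives of $Q$ have length 2. ∎

*Remark.* For odd $n$, the algebra $M_n$ is the simple affine vertex algebra of level $2-n$, and its associated variety is the closure of a sheet [AM]. This fact is not used in the proof.
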